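# Global solutions of nonlocal advection–diffusion systems: the sharp cycle criterion, and top-hat kernels without detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCusker, Meyer and Rajendran proved global existence for multi-species nonlocal advection–diffusion systems on $\mathbb R^d$ with $\nabla K_{ij}\in L^{q_{ij}}$, provided the geometric mean of the $q_{ij}$ along every interaction cycle is at least $d$. They asked whether this condition is sharp. We show that it is not: the necessary and sufficient condition is that the *maximum* along every cycle is at least $d$. Under this condition, solutions are also bounded uniformly in time. If one edge in each cycle has exponent greater than $d$, the remaining kernels may be arbitrary finite measures. In one dimension we prove global existence and uniform boundedness for all kernels of bounded variation, with no symmetry, smallness or cycle condition. The same holds in every dimension for rectangular top-hat kernels.

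## 1. Introduction

We study the system

$$
\partial_tu_i=D_i\Delta u_i-\nabla\cdot(u_ib_i),\qquad b_i=\sum_{j=1}^N\nabla K_{ij}*u_j,\qquad u_i(0)=u_{0i}\tag{1}
$$

on $\mathbb R^d$, where $D_1,\dots,D_N>0$. The data are always nonnegative and belong to $X=L^1\cap L^\infty$, with masses $M_i=\int u_{0i}>0$. Solutions are mild solutions with components in

$$Y_T=C([0,T];L^1)\cap L^\infty((0,T)\times\mathbb R^d),\qquad \|v\|_{Y_T}=\sup_{t\le T}\|v(t)\|_X .$$

The *perception graph* has an edge $i\to j$ when $\nabla K_{ij}\ne0$. Cycles are directed and simple, and loops count as cycles.

### 1.1 Previous results

**Sobolev kernels.** Suppose that $\nabla K_{ij}\in L^{q_{ij}}$ with $1<q_{ij}<\infty$. McCusker, Meyer and Rajendran [1, Theorem 3.11] prove global existence if

$$(q_{i_1i_2}\cdots q_{i_ni_1})^{1/n}\ge d\quad\text{for every cycle } i_1\to\dots\to i_n\to i_1 .$$

Their a priori bound grows with time. In [1, §10] they ask whether this condition is sharp, and whether kernels with no gradient in $L^q$, such as top-hat kernels, can be included. For one species, Karch and Suzuki [3] had proved global existence for $q>d$ and given examples of blow-up for $q<d$. Giunta, Hillen, Lewis and Potts [4] treat twice differentiable kernels on the torus.

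**Irregular kernels.** Carrillo, Salmaniw and Skrzeczkowski [2] obtain global solutions for $K_{ij}\in L^1\cap L^\infty$ in two cases. Either the masses are small, or the kernels are even, of bounded variation, and in *detailed balance*: $\pi_iK_{ij}=\pi_jK_{ji}$ for some $\pi_i>0$.

On the torus, Jüngel, Portisch and Zurek [5] assume detailed balance and positive semidefiniteness. Jüngel, Nguyen and Sun [6] allow $\nabla K_{ij}\in L^{d,\infty}$ or $K_{ij}\in L^\infty$, for symmetric positive semidefinite systems. He and Tadmor [7] treat certain nonsymmetric planar Keller–Segel systems under a sign condition on the interactions.

To my knowledge, global existence for large data was not known for the top-hat model of Potts and Lewis [8] with a general interaction matrix, even when $d=1$.

### 1.2 New results

Let $\mathcal M$ denote the finite signed or vector-valued measures. Except in Theorem 3(b), our kernels satisfy

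$$\nabla K_{ij}\in\mathcal M+L^\infty .\tag{2}$$

This includes $BV$ kernels and kernels with $\nabla K_{ij}\in L^q$, $1\le q\le\infty$. Under (2) there is a unique maximal solution, defined on an interval $[0,T^*)$; see Section 2.

We say that solutions are *universally bounded* if they are global and, for each $\tau>0$,

$$\sup_{t\ge\tau}\|u(t)\|_\infty\le C_\tau ,$$

where $C_\tau$ depends on the data only through the masses.

**Theorem 1 (sharp cycle criterion).** *Fix $d\ge1$, the diffusivities $D_i$, a directed graph $\mathcal G$ on $\{1,\dots,N\}$, and exponents $q_{ij}\in[1,\infty]$ on its edges. The following are equivalent.*

1. *Every cycle of $\mathcal G$ contains an edge with $q_{ij}\ge d$.*
2. *For all kernels with perception graph $\mathcal G$ and $\nabla K_{ij}\in L^{q_{ij}}$, and for all data, the solution of (1) is global.*

*When these conditions hold, solutions are universally bounded.*

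For example, take $d=3$ and two species without self-interaction, and let $K_{12}$ be the Bessel potential, so that $q_{12}<3/2$. Then [1] requires $q_{21}>6$, whereas $q_{21}\ge3$ suffices. The exponents $(4/3,3)$ have geometric mean $2<d$ and admit no blow-up. This answers the sharpness question of [1] in the negative.

The solutions in [1] start from possibly unbounded data, but lie in $X^N$ at positive times by [1, Theorem 3.4]. Theorem 1 therefore continues these solutions too, without the additional restriction on the integrability exponents of the data in [1, Theorem 3.11].

The next theorem requires no condition on the graph. For a coordinate $x_k$, write $x'$ for the remaining coordinates.

**Theorem 2 (jump kernels without detailed balance).** *Assume (2). If $d\ge2$, assume also that there are a finite positive measure $\nu$ on $\mathbb R$ and a constant $B$ such that, as measures,*

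$$|\partial_kK_{ij}|\le\nu(dx_k)\otimes dx'+B\,dx\qquad\text{for all }i,j,k.\tag{3}$$

*Then every solution of (1) is global, and*

$$\|u(t)\|_\infty\le C(1+t^{-d/2})\qquad(t>0),$$

*where $C$ depends on the data only through the total mass.*

For $d=1$, condition (3) follows from (2). Thus all $BV$ kernels are covered, including $K_{ij}=\gamma_{ij}\mathbf 1_{[-R_{ij},R_{ij}]}$ with arbitrary strengths and radii. For $d\ge2$, the theorem covers finite sums of products $k_1(x_1)\cdots k_d(x_d)$ with $k_l\in BV(\mathbb R)$. These include all linear combinations of indicators of axis-parallel boxes.

Jumps are critical for the mass-preserving scaling. For instance, in one dimension the kernels $K_{ij}=a_{ij}\mathbf 1_{(0,\infty)}$ give the scale-invariant system $\partial_tu_i=D_i\partial_x^2u_i-\partial_x(u_i\sum_ja_{ij}u_j)$. Theorem 2 applies to it for every matrix $(a_{ij})$.

The sufficiency part of Theorem 1 extends beyond Lebesgue spaces. For $1<r<\infty$ we use the weak-$L^r$ norm

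$$\|f\|_{r,\infty}=\sup_{0<|S|<\infty}|S|^{1/r-1}\int_S|f| .$$

For $d\ge2$, put

$$[K]=\lim_{k\to\infty}\big\|(|\nabla K|-k)_+\big\|_{d,\infty},$$

with $[K]=\infty$ if $\nabla K$ is not a function. Note that $[K]=0$ when $\nabla K\in L^d+L^\infty$.

**Theorem 3 (one good edge per cycle).**

**(a)** *For each $d\ge2$ there is $\varepsilon_d>0$ with the following property. If (2) holds and every cycle contains an edge $i\to j$ with*

$$NM_j[K_{ij}]\le\varepsilon_dD_i,\tag{4}$$

*then solutions with these masses are universally bounded.*

**(b)** *Let $d\ge1$, and let $p,q\in(1,\infty)$ satisfy $2/p+d/q<1$. Suppose that $K_{ij}=G_{ij}+S_{ij}$, with $\nabla G_{ij}\in L^q+L^\infty$ and $S_{ij}\in\mathcal M$. Suppose that the graph $\{i\to j:S_{ij}\neq0\}$ has no cycle, and that $\nabla u_0\in L^q$. Then (1) has a unique global solution with $u_i\in Y_T$ and $\nabla u_i\in L^p(0,T;L^q)$ for all $T$. These solutions are universally bounded.*

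Part (b) covers the family $W_s$ of [1, §9], for all $s>-d$, whenever each cycle has an edge with $s>0$. In particular it proves global existence for $d=1$ and $(s_{12},s_{21})=(-0.2,0.7)$, which was observed only numerically in [1].

It also excludes blow-up on $\mathbb R^d$ for two species without self-interaction when one cross kernel is Lipschitz and the other is a Dirac mass. Simulations on the torus in [4] had suggested that blow-up might occur in this situation.

One natural case remains open here: large data and a cycle consisting entirely of *round* top-hat kernels in dimension $d\ge2$, without detailed balance.

### 1.3 Methods and credit

For Theorem 3, conservation of mass alone controls the drift along a good edge. The remaining edges form an acyclic graph, so the species can be estimated one at a time. A related ordering of species appears in [7]. At the critical exponent we use Meyer's weak-type heat estimate [11], whose proof is included. The converse in Theorem 1 adapts the classical second-moment argument, as in [3], to a directed cycle.

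For Theorem 2 we sum the equations and pass to a primitive, so that the unequal diffusivities become a bounded measurable coefficient. This device is familiar from reaction–diffusion systems [9]. The primitive solves an inequality with quadratic gradient growth, which we treat by the classical exponential substitution [10, Chapter V]. The nonlocal terms are handled by periodising the solution, with a period that nearly divides the locations of all the large jumps of the kernels.

## 2. Linear estimates and local theory

Fix $p,q\in(1,\infty)$ with $\kappa:=\frac12-\frac d{2q}-\frac1p>0$. Put $E=L^q+L^\infty$, and write $L^p_TE$ for the jointly measurable functions with $\|b(t)\|_E\in L^p(0,T)$. We use the same notation for other spaces in place of $E$. Define

$$\mathcal I_DF(t)=\int_0^t\nabla\cdot e^{(t-\sigma)D\Delta}F(\sigma)\,d\sigma .$$

A mild solution of

$$\partial_tv=D\Delta v-\nabla\cdot(bv),\qquad v(0)=v_0,\tag{5}$$

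is a solution of $v=e^{tD\Delta}v_0-\mathcal I_D(bv)$. This formula can be restarted at any time.

Hölder's inequality and the heat kernel bound

$$\|\nabla e^{tD\Delta}\|_{L^{r_1}\to L^{r_2}}\le Ct^{-\frac12-\frac d2(\frac1{r_1}-\frac1{r_2})}\qquad(r_1\le r_2)$$

give, for $0<h\le1$,

$$\|bv\|_{L^1\cap L^q}\le C\|b\|_E\|v\|_X,\qquad \|\mathcal I_DF\|_{Y_h}\le Ch^\kappa\|F\|_{L^p_h(L^1\cap L^q)} .\tag{6}$$

**Lemma 4.** *Let $\|b\|_{L^p_TE}\le R$ and $0\le v_0\in X$. Then (5) has a unique solution $v\in Y_T$. It is nonnegative and conserves mass. For $0<t\le T$,*

$$\|v\|_{Y_T}\le C\|v_0\|_X,\qquad\|v(t)\|_\infty\le Ct^{-d/2}\|v_0\|_1.\tag{7}$$

*If $\tilde v$ has the same data and a drift $\tilde b$ with $\|\tilde b\|_{L^p_TE}\le R$, then*

$$\|v-\tilde v\|_{Y_t}\le C\|(b-\tilde b)v\|_{L^p_t(L^1\cap L^q)} .\tag{8}$$

*Here $C=C(d,p,q,D,T,R)$.*

*Proof.* By (6), the map $w\mapsto\mathcal I_D(bw)$ has norm at most $1/2$ on $Y_h$, for a small $h$ depending on $R$. Restarting at multiples of $h$ shows that the equation $w=e^{tD\Delta}w_0-\mathcal I_D(bw+F)$ has a unique solution, with

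$$\|w\|_{Y_t}\le C\big(\|w_0\|_X+\|F\|_{L^p_t(L^1\cap L^q)}\big).$$

This gives existence, uniqueness and the first bound in (7). Applied with drift $\tilde b$ and $F=(b-\tilde b)v$, it gives (8). Mass is conserved because $\int\mathcal I_DF\,dx=0$.

For $b\in C_c^\infty$, nonnegativity follows from the maximum principle. A bounded drift is an almost everywhere limit of uniformly bounded drifts in $C_c^\infty$. A general drift is the limit of $b\mathbf 1_{\{|b|\le n\}}$. In both limits, (8) and dominated convergence preserve nonnegativity.

Finally, let $\Theta=\sup_{0<t\le T}t^{d/2}\|v(t)\|_\infty<\infty$. For $\sigma\le1$ we have

$$\|\nabla\cdot e^{\sigma D\Delta}(bv)\|_\infty\le C\sigma^{-\frac12-\frac d{2q}}\|b\|_E\|v\|_\infty .$$

Restarting at $(1-\delta)t$, with $\delta\le\min(1/2,1/T)$, therefore gives

$$\Theta\le C\delta^{-d/2}\|v_0\|_1+C(\delta T)^\kappa R\,\Theta .$$

A small choice of $\delta$ proves the second bound in (7). ∎

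Under (2) we have $\|b_i\|_\infty\le C\sum_j\|u_j\|_X$. By (6) and the contraction principle, (1) has a unique local solution, with existence time bounded below in terms of $\|u_0\|_X$. By Lemma 4, the maximal solution is nonnegative and conserves each mass. Consequently,

$$T^*<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T^*}\|u(t)\|_\infty=\infty .\tag{9}$$

We also need the Hölder seminorm $[\,\cdot\,]_{1/2}$. Interpolating between the bounds for first and second derivatives gives $[\nabla e^{tD\Delta}F]_{1/2}\le Ct^{-3/4}\|F\|_\infty$. Thus a bounded solution of (5) with bounded drift is continuous in $x$ at each positive time. Moreover,

$$0\le v\le1,\ \ |b|\le\beta\ \text{ on }[t-1,t]\quad\Longrightarrow\quad[v(t)]_{1/2}\le C(d,D)(1+\beta).\tag{10}$$

## 3. Proof of Theorem 2

### 3.1 A non-concentration lemma

**Lemma 5.** *Let $A,M>0$ and $0<D_-\le D_+$. There are $C_*,\alpha>0$, depending only on these four numbers, with the following property.*

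*Let $P,Q,J$ be bounded measurable functions on $[-\ell^2,0]\times\mathbb R$ that are $\ell$-periodic and smooth in $x$, with each $x$-derivative bounded. Suppose that $P\ge0$ is Lipschitz in $t$ and that, for almost every $t$,*

$$P_t=Q_{xx}-J_x,\qquad\int_0^\ell P\,dx\le M,\qquad D_-P\le Q\le D_+P,\qquad|J|\le AP^2+P/\ell .$$

*Then*

$$\int_{-r}^rP(0,x)\,dx\le C_*(r/\ell)^\alpha\qquad(0<r\le\ell).$$

*Proof.* Replacing $(P,Q,J)$ by $(\ell P,\ell Q,\ell^2J)(\ell^2t,\ell x)$, we may assume that $\ell=1$. Define the Lipschitz function

$$U(t,x)=\int_0^xP(t,y)\,dy+\int_{-1}^t(Q_x-J)(\sigma,0)\,d\sigma .$$

Then $U(-1,0)=0$ and $U(t,x+1)-U(t,x)\le M$. Also,

$$U_x\ge0,\qquad U_t=Q_x-J,\qquad D_-U_x\le Q\le D_+U_x,\qquad|J|\le AU_x^2+U_x .\tag{11}$$

With the corresponding changes of $Q$ and $J$, conditions (11) are preserved by:

- adding a constant to $U$;
- the reflection $U\mapsto-U(t,-x)$;
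- the rescaling $U\mapsto U(r^2t,rx)$, for $0<r\le1$.

Write $\mathcal C_r=[-r^2,0]\times[-r,r]$.

*Step 1: removing the quadratic term.* For any $U$ satisfying (11), put

$$\lambda=A/D_-,\qquad W=1-e^{-\lambda U},\qquad\Phi(z)=\max(D_+z,D_-z).$$

Let $\eta\ge0$ be $C^2$ and compactly supported in $x$. Integration by parts gives

$$\frac d{dt}\int W\eta=\int W\eta_t+\int\lambda e^{-\lambda U}\big[(\lambda U_xQ-J)\eta-Q\eta_x\big].$$

By (11), we have $\lambda U_xQ-J\ge-U_x$ and $Q\eta_x\le U_x\Phi(\eta_x)$. Hence

$$\frac d{dt}\int W\eta\ge\int W\eta_t-\int W_x\big(\eta+\Phi(\eta_x)\big).\tag{12}$$

*Step 2: the oscillation on $\mathcal C_1$ is bounded.* Take a fixed $\eta=\eta(x)$ supported in $[-1,1]$ with integral one. Put $Z(t)=\int e^{-\lambda U}\eta$.

On $[-1,1]$ we have $U(t,x)\le U(t,-1)+2M$. Therefore $e^{-\lambda U(t,-1)}\le e^{2\lambda M}Z(t)$. Since $W_x\ge0$, (12) gives

$$Z'\le C\int_{-1}^1W_x\,dx\le Ce^{-\lambda U(t,-1)}\le Ce^{2\lambda M}Z .$$

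Also $Z(-1)\le e^{\lambda M}$. Gronwall's inequality bounds $Z$, and hence bounds $U(t,-1)$ from below. By monotonicity this bounds $U$ from below on $\mathcal C_1$. Reflection gives an upper bound. Thus

$$\operatorname{osc}_{\mathcal C_1}U\le C_0=C_0(A,M,D_\pm).$$

*Step 3: the oscillation decays.* Let $U$ be any function satisfying (11) with $o:=\operatorname{osc}_{\mathcal C_1}U\le C_0$. After reflecting if necessary and adding a constant, we may assume that

$$\min_{\mathcal C_1}U=0,\qquad U(-1,0)\ge o/2 .$$

Then $W\ge0$ on $\mathcal C_1$.

Let $\psi(z)=(1-64z^2)_+^3$. There is $k=k(D_\pm)>0$ such that

$$k\psi+2\psi'+a\psi''\ge0\qquad\text{for all }a\in[D_-,D_+].$$

Indeed, as $z$ approaches either endpoint of $(-1/8,1/8)$ from inside, $\psi''>0$ and $|\psi'|/\psi''\to0$. On the rest of that interval, $\psi$ has a positive lower bound.

Take $\eta(t,x)=e^{kt}\psi(x+t+7/8)$. For $-1\le t\le 0$, its support is $[-1-t,-3/4-t]\subset[-1,1]$. Almost everywhere, $\partial_x\Phi(\eta_x)=a\eta_{xx}$ with $a\in\{D_-,D_+\}$. Integrating by parts in (12) gives

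$$\frac d{dt}\int W\eta\ge\int W(\eta_t+\eta_x+a\eta_{xx})\ge0 .$$

At $t=-1$, the support of $\eta$ lies in $\{x\ge0\}$. For $-1/4\le t\le0$, it lies in $\{x\le-1/2\}$. Since $W$ is nondecreasing in $x$, it follows that

$$W(t,-\tfrac12)\ge e^{-k}W(-1,0)\qquad(-\tfrac14\le t\le0).$$

On $\mathcal C_1$ we have $\lambda e^{-\lambda C_0}U\le W\le\lambda U$. Hence $U\ge\theta o$ on $\mathcal C_{1/2}$, where $\theta=\frac12e^{-k-\lambda C_0}$. Therefore

$$\operatorname{osc}_{\mathcal C_{1/2}}U\le(1-\theta)\operatorname{osc}_{\mathcal C_1}U .$$

Apply this to successive rescalings of the original function $U$. We obtain $\operatorname{osc}_{\mathcal C_{2^{-n}}}U\le C_0(1-\theta)^n$. The lemma follows, because $\int_{-r}^rP(0,x)\,dx=U(0,r)-U(0,-r)$. ∎

### 3.2 An a priori bound in one dimension

**Proposition 6.** *Let $\nu$ be a finite positive measure on $\mathbb R$, and let $B\ge0$ and $M>0$. Let $f_1,\dots,f_N\in Y_T$ be nonnegative mild solutions on $\mathbb R$ of*

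$$\partial_tf_i=D_i\partial_x^2f_i-\partial_x(c_if_i).$$

*Put $\rho=\sum_if_i$. Suppose that $\int\rho\,dx\le M$ and $|c_i|\le\nu*\rho+B$. Then*

$$\|\rho(t)\|_\infty\le C(1+t^{-1/2})\qquad(0<t\le T),$$

*where $C$ depends only on $\nu,B,M$ and $D_1,\dots,D_N$.*

*Proof.* We may assume that $A:=\nu(\mathbb R)>0$. Let $D_-=\min_iD_i$ and $D_+=\max_iD_i$, and take $C_*,\alpha$ from Lemma 5.

*Step 1: choice of constants.* Put $H=1+(A+2)\sum_iC(1,D_i)$, with the constants from (10), and let $m_0=\frac14(8H)^{-2}$. Choose successively $L\ge2$, $h\in(0,1]$ and $\delta>0$ so that

$$C_*(2/L)^\alpha<m_0,\qquad AH\sqrt{3h}\le\frac1{6L},\qquad\frac{M\delta}h\le\frac1{6L}.\tag{13}$$

Let $\nu_1$ be the restriction of $\nu$ to its atoms $a_1,\dots,a_m$ of mass at least $\delta$, and put $\nu_2=\nu-\nu_1$. Every point has a neighbourhood of $\nu_2$-measure less than $\delta$. The complement of a large compact interval also has $\nu_2$-measure less than $\delta$. By compactness, there is $r_0>0$ such that

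$$\nu_2(I)\le\delta\quad\text{for every interval $I$ of length at most }r_0.\tag{14}$$

There is also $R_0>0$ such that every closed interval of length $2R_0$ contains a number $\xi$ with

$$\operatorname{dist}(\xi a_k,\mathbb Z)\le\frac h{2L}\qquad(k=1,\dots,m).\tag{15}$$

This is the classical relative density of Bohr sets. To prove it, note that the set $\{(\xi a_k)_k:\xi\in\mathbb R\}$ is totally bounded in $(\mathbb R/\mathbb Z)^m$ with the maximum metric. Choose $\xi_1,\dots,\xi_n$ whose images form an $h/(2L)$-net of this set. For each $\zeta\in\mathbb R$, one of the numbers $\zeta-\xi_j$ then satisfies (15). Thus $R_0=1+\max_j|\xi_j|$ works. If $m=0$, condition (15) is empty.

Now set

$$w(t)=\min(1,\sqrt t),\qquad\Theta=\sup_{0<t\le T}w(t)\|\rho(t)\|_\infty<\infty .$$

All the constants chosen above are independent of the solution and of $T$. It therefore suffices to derive a contradiction from

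$$2\Theta^2\ge4L^2+1,\qquad2\Theta\ge\max\{6LB,\ 2/r_0,\ 4LR_0\}.\tag{16}$$

*Step 2: rescaling.* Choose $(t_0,x_0)$ with $w(t_0)\rho(t_0,x_0)\ge\Theta/2$. Put $\Lambda=2\Theta/w(t_0)\ge2\Theta$. Then

$$\rho(t_0,x_0)\ge\Lambda/4,\qquad\rho\le\Lambda\ \text{ on }[t_0/2,t_0]\times\mathbb R,\qquad\Lambda^2t_0/2\ge2\Theta^2 .$$

Replace $(f_i,c_i)$ by $\Lambda^{-1}(f_i,c_i)(t_0+t/\Lambda^2,\,x_0+x/\Lambda)$, keeping the same notation. The equations and masses are unchanged. Let $\tilde\nu$ and $\tilde\nu_2$ be the images of $\nu$ and $\nu_2$ under $a\mapsto\Lambda a$. On $[-4L^2-1,0]\times\mathbb R$ we now have

$$\rho\le1,\qquad\rho(0,0)\ge\tfrac14,\qquad|c_i|\le\tilde\nu*\rho+\frac1{6L}\le A+1 .$$

By (10), $[\rho(t)]_{1/2}\le H$ for $-4L^2\le t\le0$. In particular, $\rho(0,x)\ge1/8$ for $|x|\le(8H)^{-2}$. Hence

$$\int_{-1}^1\rho(0,x)\,dx\ge m_0 .\tag{17}$$

*Step 3: periodisation.* By (16), the interval $[\Lambda/(2L),\Lambda/L]$ contains some $\xi$ satisfying (15). Put $\ell=\Lambda/\xi\in[L,2L]$. There are then integers $n_k$ with

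$$|\Lambda a_k-n_k\ell|\le h\qquad(k=1,\dots,m).\tag{18}$$

Fix $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le1$ and $\int\omega=1$. Put

$$\omega_h=h^{-1}\omega(\cdot/h),\qquad\Omega=\sum_{n\in\mathbb Z}\omega_h(\cdot+n\ell),\qquad g=\rho*\omega_h .$$

On $[-\ell^2,0]\times\mathbb R$, define

$$P=\rho*\Omega,\qquad Q=\sum_iD_if_i*\Omega,\qquad J=\sum_i(c_if_i)*\Omega .$$

The function $\Omega$ is smooth and periodic, and the functions $f_i$ and $c_if_i$ are bounded in $L^1$. Convolving the equations with $\Omega$ therefore verifies all the hypotheses of Lemma 5, except possibly the bound on $J$. We now prove that bound, suppressing the time variable.

The Hölder estimate gives

$$\rho(y)\le g(z)+H\sqrt{3h}\qquad\text{whenever }|y-z|\le2h .$$

Let $|y-x|\le h$. By (18),

$$\rho(y-\Lambda a_k)\le g(x-n_k\ell)+H\sqrt{3h}\le P(x)+H\sqrt{3h}.$$

For arbitrary $a$ we also have $\rho(y-a)\le g(x-a)+H\sqrt{3h}$. Since $2h/\Lambda\le r_0$, (14) gives

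$$\tilde\nu_2*g\le M\|\tilde\nu_2*\omega_h\|_\infty\le M\delta/h .$$

Combining these estimates with (13), we obtain

$$|c_i(y)|\le AP(x)+\frac{M\delta}h+AH\sqrt{3h}+\frac1{6L}\le AP(x)+\frac1\ell .$$

Because $P$ is periodic, this holds for almost every $y$ with $\operatorname{dist}(y-x,\ell\mathbb Z)\le h$. That set contains the support of $\Omega(x-\cdot)$. Thus $|J|\le P(AP+1/\ell)$, as required.

Finally, (17), Lemma 5 and (13) give

$$m_0\le\int_{-2}^2g(0,x)\,dx\le\int_{-2}^2P(0,x)\,dx\le C_*(2/L)^\alpha<m_0 .$$

This is the desired contradiction. ∎

### 3.3 Completion of the proof

Recall that (3) is automatic when $d=1$. Let $M=\sum_iM_i$. Fix $T<T^*$ and a coordinate $x_k$, and define

$$f_i=\int u_i\,dx',\qquad c_i=\frac1{f_i}\int u_i\,(b_i)_k\,dx',$$

with $c_i=0$ where $f_i=0$. When $d=1$ there is no integration.

Integrate the mild formulation in $x'$. This shows that $f_i\in C([0,T];L^1(\mathbb R))$ is a mild solution of $\partial_tf_i=D_i\partial_k^2f_i-\partial_k(c_if_i)$. By (3), with $\rho=\sum_if_i$,

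$$|(b_i)_k(t,x)|\le(\nu*\rho)(t,x_k)+BM .\tag{19}$$

The same bound therefore holds for $|c_i|$.

The drift $c_i$ is bounded on $[0,T]$, because $b_i$ is. In one dimension, $\partial_xe^{tD\Delta}$ maps $L^1\to L^2$ and $L^2\to L^\infty$ with norm $Ct^{-3/4}$. Two applications of the mild formula thus show that $f_i$ is bounded on $[\tau,T]$ for each $\tau>0$.

Apply Proposition 6 on $[\tau,T]$, and let $\tau\downarrow0$ and $T\uparrow T^*$. Using (19) for each $k$, we find

$$\|b_i(t)\|_\infty\le C(1+t^{-1/2})\qquad(0<t<T^*).$$

Given $0<t<T^*$, put $h=\min(1,t/2)$. The function $h^{d/2}u_i(t-h+h\sigma,\sqrt h\,x)$ has mass $M_i$ and solves (5) for $0\le\sigma\le1$. Its drift is bounded by a constant that depends on the data only through $M$. By (7), $\|u_i(t)\|_\infty\le Ch^{-d/2}$. Together with (9), this proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1 Critical drifts

The weak-$L^r$ norm is translation invariant and monotone. It satisfies

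$$\|f\|_{r,\infty}\le\|f\|_r,\qquad\|\mu*f\|_{r,\infty}\le\|\mu\|_{\mathcal M}\|f\|_{r,\infty},\qquad|\{|f|>z\}|\le z^{-r}\|f\|_{r,\infty}^r .$$

For $d\ge2$ we also use the weak Hölder inequality [13, §1.1]:

$$\|fg\|_{2d/3,\infty}\le C_d\|f\|_{d,\infty}\|g\|_{2d,\infty}.$$

**Lemma 7.** *For $d\ge2$ there is $\varepsilon_d>0$ with the following property. Let $0\le v\in Y_T$ solve (5) with a bounded drift satisfying*

$$\|(|b(t)|-\beta)_+\|_{d,\infty}\le2\varepsilon_dD\qquad(0<t<T).$$

*Then*

$$\|v(t)\|_{2d,\infty}\le C(d,D,\beta)\min(1,t)^{-d/2}\|v_0\|_1\qquad(0<t\le T).$$

*Proof.* Let $r=2d/3>1$. We first prove Meyer's estimate

$$\|\mathcal I_DF(t)\|_{2d,\infty}\le C_dD^{-1}\sup_{\sigma<t}\|F(\sigma)\|_{r,\infty}.\tag{20}$$

By a change of time variable and homogeneity, we may assume that $D=1$ and that the supremum is one. For $\|f\|_{r,\infty}\le1$ we have

$$\|\nabla e^{\sigma\Delta}f\|_{r,\infty}\le C\sigma^{-1/2},\qquad\|\nabla e^{\sigma\Delta}f\|_\infty\le C\sigma^{-\frac12-\frac d{2r}}=C\sigma^{-5/4}.$$

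The second bound follows by summing $\int_{B_R(x)}|f|\le CR^{d-d/r}$ over dyadic annuli against the Gaussian. Hence, for any set $S$ of finite positive measure,

$$\int_S|\mathcal I_1F(t)|\le C\int_0^{|S|^{2/d}}|S|^{1-1/r}\sigma^{-1/2}\,d\sigma+C\int_{|S|^{2/d}}^\infty|S|\,\sigma^{-5/4}\,d\sigma\le C|S|^{1-\frac1{2d}} .$$

This proves (20).

Now write $b=b'+b''$, where $|b'|=(|b|-\beta)_+$ and $|b''|\le\beta$. Put

$$\Theta=\sup_{0<t\le T}\min(1,t)^{d/2}\|v(t)\|_{2d,\infty}<\infty .$$

Restart the mild formula at time $t-\delta\min(1,t)$, where $0<\delta\le1/2$. Estimate the contribution of $b'v$ by (20) and weak Hölder. Estimate that of $b''v$ by the $L^1$ norm of the gradient of the heat kernel. The result is

$$\Theta\le C(d,D)\,\delta^{-d/2}\|v_0\|_1+\big(C_d\varepsilon_d+C(d,D)\beta\sqrt\delta\big)\Theta .$$

Choose $\varepsilon_d$ with $C_d\varepsilon_d\le1/4$, and then $\delta$ with $C(d,D)\beta\sqrt\delta\le1/4$. ∎

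### 4.2 Proof of part (a)

The edges that fail (4) form an acyclic graph. We can therefore number the species so that each such edge $i\to j$ has $j<i$.

Fix $0<\tau<T^*$, and put $\tau_i=i\tau/(N+1)$. All constants below depend only on $d$, $\tau$, the kernels, the diffusivities and the masses. We prove by induction on $i$ that

$$\sup_{\tau_i\le t<T^*}\|u_i(t)\|_{2d,\infty}\le C .\tag{21}$$

Assume (21) for all smaller indices. We claim that, for every $j$ and every $t\in[\tau_{i-1},T^*)$,

$$|\nabla K_{ij}*u_j|\le g_j+\beta_j,\qquad\|g_j(t)\|_{d,\infty}\le2\varepsilon_dD_i/N,\tag{22}$$

where $g_j\ge0$ and $\beta_j$ is a constant.

If (4) holds for $(i,j)$, take $g_j=(|\nabla K_{ij}|-k)_+*u_j$ and $\beta_j=kM_j$, with $k$ large. This case includes $\nabla K_{ij}=0$.

Otherwise $j<i$. Write $\nabla K_{ij}=\mu+\phi$, with $\mu\in\mathcal M$ and $\phi\in L^\infty$. Take

$$g_j=|\mu|*(u_j-k)_+,\qquad\beta_j=k\|\mu\|_{\mathcal M}+\|\phi\|_\infty M_j .$$

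The induction hypothesis gives

$$\|(u_j-k)_+\|_d^d\le d\int_k^\infty z^{d-1}|\{u_j>z\}|\,dz\le k^{-d}\|u_j\|_{2d,\infty}^{2d}\le Ck^{-d}.$$

Thus (22) again holds for large $k$.

Sum (22) over $j$, and apply Lemma 7 to $u_i$ from time $\tau_{i-1}$, with $\beta=\sum_j\beta_j$. This proves (21).

Now take $q=3d/2$. Since $L^1\cap L^{2d,\infty}\subset L^q$, (21) and (2) bound all the drifts in $L^q+L^\infty$ on $[\tau_N,T^*)$. Applying (7) on intervals of length $\tau/(N+1)$ gives $\|u(t)\|_\infty\le C$ on $[\tau,T^*)$. By (9), $T^*=\infty$. Thus $\tau>0$ is arbitrary, and the bound is universal. ∎

### 4.3 Proof of part (b)

We use maximal regularity for the heat equation [12]. Combined with the $L^q$ boundedness of the Riesz transforms, it states that for $1<p,q<\infty$,

$$\|\nabla\mathcal I_DF\|_{L^p_TL^q}\le C(d,p,q,D)\|F\|_{L^p_TL^q}.\tag{23}$$

Let $Z_T$ be the space with norm $\|v\|_{Y_T}+\|\nabla v\|_{L^p_TL^q}$. In the setting of Lemma 4, suppose also that $\nabla v_0\in L^q$. We have

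$$v-\tilde v=-\mathcal I_D\big((b-\tilde b)v+\tilde b(v-\tilde v)\big).$$

Hence (6)–(8) and (23) give

$$\|v\|_{Z_T}\le C,\qquad\|v-\tilde v\|_{Z_t}\le C\|b-\tilde b\|_{L^p_tE}\quad(t\le T),\tag{24}$$

where $C$ now also depends on $\|v_0\|_X+\|\nabla v_0\|_q$.

Number the species so that $S_{ij}=0$ unless $j<i$.

*Existence and uniqueness.* Fix any $T>0$, and consider the complete metric space

$$\mathcal B=\{v\in C([0,T];L^1)^N:\ \|v_j(t)\|_1\le M_j\text{ for all }j,t\}.$$

Given $v\in\mathcal B$, define $u=\Psi v$ by solving (5) successively for $i=1,\dots,N$, with diffusivity $D_i$, data $u_{0i}$ and drift

$$b_i=\sum_j\nabla G_{ij}*v_j+\sum_{j<i}S_{ij}*\nabla u_j .$$

Young's inequality gives

$$\|b_i\|_E\le\sum_jM_j\|\nabla G_{ij}\|_E+\sum_{j<i}\|S_{ij}\|_{\mathcal M}\|\nabla u_j\|_q .\tag{25}$$

By (24) and induction on $i$, the norms $\|b_i\|_{L^p_TE}$ and $\|u_i\|_{Z_T}$ are bounded independently of $v$. Lemma 4 also gives $\Psi v\in\mathcal B$.

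For $\tilde u=\Psi\tilde v$, the second estimate in (24) gives

$$\|u_i-\tilde u_i\|_{Z_t}\le C\|v-\tilde v\|_{L^p_tL^1}+C\sum_{j<i}\|u_j-\tilde u_j\|_{Z_t}.$$

Another induction yields

$$\|(\Psi v-\Psi\tilde v)(t)\|_1^p\le C\int_0^t\|(v-\tilde v)(\sigma)\|_1^p\,d\sigma .$$

Thus $\Psi^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/p}$, and $\Psi$ has a unique fixed point. This fixed point solves (1) in $Z_T^N$.

Conversely, any solution in $Z_T^N$ has drifts in $L^p_TE$. By Lemma 4, it lies in $\mathcal B$ and is a fixed point of $\Psi$. Since $T$ was arbitrary, global existence and uniqueness follow.

*The universal bound.* Let $t\ge\tau>0$, and put $t_n=t-\tau+n\tau/(2N+1)$. We show by induction on $i$ that

$$\sup_{t_{2i}\le\sigma\le t}\|u_i(\sigma)\|_\infty+\|\nabla u_i\|_{L^p(t_{2i},t;L^q)}\le C,$$

where $C$ is independent of $t$ and depends on the data only through the masses.

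By (25) and the induction hypothesis, $b_i$ is bounded in $L^p(t_{2i-2},t;E)$. By the second estimate in (7), $u_i$ is then bounded in $X$ on $[t_{2i-1},t]$. Restart the mild formula at $t_{2i-1}$. On $[t_{2i},t]$, the heat kernel bound controls the gradient of the first term, while (6) and (23) control the gradient of the second. This completes the induction. ∎

## 5. Blow-up and the proof of Theorem 1

**Proposition 8.** *Let $d\ge2$, and suppose that $1\to2\to\dots\to n\to1$ is a cycle. Let the kernel on each of its edges be*

$$K(x)=\max\{\log(1/|x|),0\},$$

*and let all other kernels be radial and Lipschitz. Fix masses with*

$$M_1=\dots=M_n=m>4d\sum_{k=1}^nD_k .$$

*If the data are radial and $\sum_{k\le n}\int|x|^2u_{0k}$ is sufficiently small, then $T^*<\infty$.*

*Proof.* Indices on the cycle are taken modulo $n$. By uniqueness, the solution is radial. Since $|\nabla K+x/|x|^2|\le1$, we can write

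$$b_k(x)=-\int\frac{x-y}{|x-y|^2}\,u_{k+1}(y)\,dy+e_k(x),\qquad|e_k|\le\beta ,$$

where $\beta$ depends only on the masses and the kernels.

The drifts are bounded on compact subintervals of $[0,T^*)$. Test the equation with $\phi_R=|x|^2/(1+|x|^2/R^2)$, which satisfies $|\nabla\phi_R|\le2\sqrt{\phi_R}$ and $|\Delta\phi_R|\le C_d$. Gronwall's inequality and the limit $R\to\infty$ show that the second moments stay finite, and that

$$\frac d{dt}\int|x|^2u_k=2dD_km+2\int x\cdot b_k\,u_k .$$

Consider the function

$$\Gamma(x,y)=\frac{x\cdot(x-y)}{|x-y|^2}=\frac12+\frac{|x|^2-|y|^2}{2|x-y|^2}.$$

It is at least $1/2$ when $|y|\le|x|$.

For $r>|x|$, its mean over the sphere $|y|=r$ equals $x\cdot\nabla V_r(x)$, where $V_r(x)$ is the mean of $\log|x-y|$ over that sphere. The function $V_r$ is radial and smooth in the open ball $B_r$. It is subharmonic there, because $\Delta\log|x|=(d-2)|x|^{-2}\ge0$ away from the origin. Hence $x\cdot\nabla V_r\ge0$.

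As $u_{k+1}$ is radial, it follows that

$$2\iint\Gamma(x,y)u_k(x)u_{k+1}(y)\,dx\,dy\ge\iint_{|y|\le|x|}u_k(x)u_{k+1}(y)\,dx\,dy=:\Pi_k .$$

If $n=1$, then $\Pi_1=m^2/2$ by symmetry. If $n\ge2$, every tuple $(x_1,\dots,x_n)\in(\mathbb R^d)^n$ has an index $k$ with $|x_{k+1}|\le|x_k|$. Integrating this fact against the probability density $\prod_k(u_k(x_k)/m)$ gives $\sum_k\Pi_k\ge m^2$.

In both cases, $I=\sum_{k\le n}\int|x|^2u_k$ satisfies

$$I'\le-\gamma+2\beta\sqrt{nmI},\qquad\gamma:=\frac{m^2}2-2dm\sum_{k\le n}D_k>0 .$$

If $2\beta\sqrt{nmI(0)}<\gamma/2$, then $I'\le-\gamma/2$ throughout $[0,T^*)$. Since $I\ge0$, we conclude that $T^*\le2I(0)/\gamma$. ∎

The logarithmic kernel has $[K]<\infty$. Proposition 8 therefore also shows that the smallness condition (4) cannot be replaced by finiteness.

**Proof of Theorem 1.** Assume statement 1. If $d=1$, Theorem 2 applies. If $d\ge2$, every edge with $q_{ij}\ge d$ has $\nabla K_{ij}\in L^d+L^\infty$, and hence $[K_{ij}]=0$. Theorem 3(a) then applies for all masses. In both cases solutions are universally bounded, which gives statement 2.

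Conversely, suppose that some cycle has $q_{ij}<d$ on every edge. Then $d\ge2$. On this cycle, use the kernel of Proposition 8, whose gradient belongs to $L^q$ for every $1\le q<d$. On the other edges of $\mathcal G$, use any nonzero radial kernel in $C_c^\infty$. Set all remaining kernels to zero. These kernels have the required graph and integrability, and Proposition 8 gives smooth, compactly supported data with $T^*<\infty$. ∎
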